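\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\newcommand{\kr}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title[The last family of AG type identities]
{The last family of Andrews-Gordon type identities from sums of
Virasoro characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Foda and Welsh obtained Andrews-Gordon type identities from sums of
two characters of the minimal models $M(p,p')_2$ with $p=3$ and $p=4$. We
find a further family at $p=12$, where four characters are added. For each
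$p'\ge17$ coprime to $12$, and an initial range of $s$, their sum is a single
fermionic sum which equals a quintuple product.

We then show that, up to rescaling, no other family of sums
$\sum_r\hat\chi^{p,p'}_{r,s}$ has a product form, whatever the value of $p$
and the number of terms. For $p'$ odd and $s$ coprime to $p'$, we determine
exactly which real combinations of the $\hat\chi^{p,p'}_{r,s}$ with $s$ fixed
are products. For $p'$ prime, we do this for all rational combinations of all
the characters of the model.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Identities and Virasoro characters}

Let $q=e(\tau)$, where $e(x)=e^{2\pi ix}$ and $\operatorname{Im}\tau>0$. We
write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, $(q)_n=(q;q)_n$ and
$(a_1,\ldots,a_t;q)_n=\prod_j(a_j;q)_n$. The Gaussian polynomial
$\qbinom Pk$ is $(q)_P/(q)_k(q)_{P-k}$ for $0\le k\le P$. It is $0$
otherwise, except that we set $\qbinom{-1}0=1$.

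For $1\le s\le g+1$, the Andrews-Gordon identities \cite{andrews74} read
\begin{equation}\label{AG}
\sum_{N_1\ge\cdots\ge N_g\ge0}
\frac{q^{N_1^2+\cdots+N_g^2+N_s+\cdots+N_g}}
{(q)_{N_1-N_2}\cdots(q)_{N_{g-1}-N_g}(q)_{N_g}}
=\frac{(q^s,q^{2g+3-s},q^{2g+3};q^{2g+3})_\infty}{(q)_\infty}.
\end{equation}
Both sides equal the normalised character $\chi^{2,2g+3}_{1,s}$. In general,
for coprime $1<p<p'$, the minimal model $M(p,p')_2$ has characters
$\hat\chi^{p,p'}_{r,s}=\hat\chi^{p,p'}_{p-r,p'-s}$, with $1\le r<p$ and
$1\le s<p'$. Dividing by the leading power of $q$ gives $\chi^{p,p'}_{r,s}$.

We identify a list of coefficients $\ep_1,\ldots,\ep_{p-1}$, not all zero,
with the odd function $\ep$ on $\Z$ of period $2p$ that extends it. The
bosonic formula for the characters \cite{rocha} then becomes
\begin{equation}\label{Bos}
X_s(\ep):=\sum_{r=1}^{p-1}\ep_r\hat\chi^{p,p'}_{r,s}
=\frac{q^{-(p'-p)^2/4pp'}}{(q)_\infty}
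\sum_{n\in\Z}\ep_n\,q^{(p'n-ps)^2/4pp'}.
\end{equation}

\subsection{Combinations of Virasoro characters}

An identity like \eqref{AG} needs a combination of characters that has a
product form. Christe \cite{christe} studied this for single characters, and
Bytsko and Fring \cite{bytfri} for sums and differences of two. For the
two-term sums with $p=3$ and $p=4$, Feigin, Foda and Welsh \cite{ffw} found
fermionic sides, proving conjectures of Bytsko when $p=3$. They observed that
the corresponding sums for $p>5$ give no such identities. The differences
that are principal characters of $A_2^{(2)}$ were given sum sides by Kanade
and Russell \cite{kr}.

Mukhin \cite{mukhin} asked which signed sums of any number of characters are
products. He constructed large families, and expected that they could be
summed to fermionic forms. His examples come from the triple and quintuple
product identities, which in terms of Kronecker symbols are
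\begin{align}
\sum_{r\in\Z}\kr{-4}r x^{(r^2-1)/8}y^{(1-r)/2}&=(y,x/y,x;x)_\infty,
\label{JTP}\\
\sum_{r\in\Z}\kr{-12}r x^{(r^2-1)/24}y^{(1-r)/2}
&=(y,x/y,x;x)_\infty(xy^2,x/y^2;x^2)_\infty.\label{QTP}
\end{align}
Since $\kr{-3}r=-\kr{-12}{2r+3}$, a change of variables in \eqref{QTP} also
factorises $\sum_r\kr{-3}rx^{(r^2-1)/3}y^r$. Replacing $x$ by $-x$ in these
three sums gives three more. We thus have six odd functions $\omega$, with
least periods $P$:
\begin{equation}\label{Six}
\begin{array}{c|cccccc}
\omega(r)&\kr{-4}r&\kr{-8}r&\kr{-3}r&(-1)^{r+1}\kr{-3}r&\kr{-12}r&\kr{-24}r
\\[1mm]\hline
P&4&8&3&6&6&24
\end{array}
\end{equation}
We call $\ep$ \emph{standard} if $\ep_r=c\,\omega(r/d)$, where $c\ne0$,
$\omega$ is in \eqref{Six}, and $d$ is a positive integer with $Pd\mid2p$.
Here $\omega$ is taken to vanish at non-integers. For standard $\ep$, the sum
in \eqref{Bos} is a triple or quintuple product.

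\subsection{$M(12,p')^+_2$-identities}

The function $\kr{-24}r$ equals $1$ at $r=1,5,7,11$ and vanishes at the other
$r$ between $0$ and $12$. So \eqref{QTP}, with $x=-q^{p'/2}$ and $y=q^s$,
gives
\begin{equation}\label{Four}
\chi^{12,p'}_{1,s}+q^{\frac{p'}2-2s}\chi^{12,p'}_{5,s}
+q^{p'-3s}\chi^{12,p'}_{7,s}+q^{\frac{5p'}2-5s}\chi^{12,p'}_{11,s}
=\Pi_{p',s},
\end{equation}
where
\begin{equation}\label{Pi}
\Pi_{p',s}=\frac{(q^s,-q^{\frac{p'}2-s},-q^{\frac{p'}2};
-q^{\frac{p'}2})_\infty\,
(-q^{\frac{p'}2+2s},-q^{\frac{p'}2-2s};q^{p'})_\infty}{(q)_\infty}.
\end{equation}
This product is of a type that occurs in \cite{mukhin}. Each of the four
characters has a fermionic expression by \cite{welsh}. We show that their sum
has a single one, with at most two Gaussian polynomials. In the terminology
of \cite{ffw}, the results are $M(12,p')^+_2$-identities.

\subsection{Completeness}

We say that a combination of characters \emph{factorises} if it has no zeros
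in the upper half-plane. Every product of the kind considered in
\cite{christe,bytfri,mukhin} has this property, so we assume nothing about
the shape of the product. We prove that, apart from sporadic cases,
$X_s(\ep)$ factorises only for standard $\ep$. For odd $p'$ and $s$ coprime
to $p'$ there are no sporadic cases. For prime $p'$ we answer Mukhin's
question in full.

The closest classifications known to us start from a prescribed kind of
product. Lemke Oliver \cite{lo} found the eta quotients that are theta
functions, and his six examples of weight $3/2$ correspond to \eqref{Six}.
Sun, Wang and Williams \cite{sww} found the theta quotients of singular
weight for the full modular group. The valence formula, which we use below,
is applied to test individual theta series for a product form in
\cite{agentic}.

\section{Andrews-Gordon type identities}\label{ResSec}

The identities stated here are proved in Section \ref{FermSec}, and the
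classification in Section \ref{ClassSec}.

\subsection{$M(12,p')^+_2$-identities}

Set
\[
E_5(L,k)=(L-k)(L-k-1),\qquad E_7(L,k)=\tfrac12k(k+2).
\]
The sum $N_s+\cdots+N_g$ is empty when $s=g+1$.

\begin{Theorem}\label{ThmA}
Let $t\in\{5,7\}$, $g\ge1$ and $1\le s\le g+1$. Then:
\begin{equation}
\boxed{\begin{aligned}
&\sum_{N_1\ge\cdots\ge N_g\ge k\ge0}
\frac{q^{N_1^2+\cdots+N_g^2+N_s+\cdots+N_g+E_t(N_g,k)}\,(-q^{\frac12};q)_k}
{(q)_{N_1-N_2}\cdots(q)_{N_{g-1}-N_g}(q)_{2N_g}}\\
&\hskip45mm\times\qbinom{N_g+k-1}{2k}=\Pi_{12g+t,s}.
\end{aligned}}
\end{equation}
\end{Theorem}

\begin{Theorem}\label{ThmB}
Let $t\in\{5,7\}$, $g\ge1$ and $1\le s\le g+1$. Then:
\begin{equation}
\boxed{\begin{aligned}
&\sum_{N_1\ge\cdots\ge N_g\ge M\ge k\ge0}\hskip-3mm
\frac{q^{N_1^2+\cdots+N_g^2+N_s+\cdots+N_g+\frac12M(M+1)+E_t(M,k)}\,
(-q^{\frac12};q)_k}
{(q)_{N_1-N_2}\cdots(q)_{N_{g-1}-N_g}(q^2;q^2)_{N_g}(q;q^2)_M}\\
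&\hskip40mm\times\qbinom{N_g}{M}\qbinom{M+k-1}{2k}=\Pi_{12g+t+6,s}.
\end{aligned}}
\end{equation}
\end{Theorem}

Every summand has nonnegative coefficients as a series in $q^{1/2}$. Together
the two theorems cover all $p'\ge17$ coprime to $12$.

\subsection{Special cases}

For $g=1$, $t=5$ and $s=2$, Theorem \ref{ThmA} is the double sum
\begin{multline}
\sum_{L\ge k\ge0}
\frac{q^{L^2+(L-k)(L-k-1)}(-q^{\frac12};q)_k}{(q)_{2L}}\qbinom{L+k-1}{2k}\\
=\frac{(q^2,-q^{\frac{13}2},-q^{\frac{17}2};-q^{\frac{17}2})_\infty
(-q^{\frac92},-q^{\frac{25}2};q^{17})_\infty}{(q)_\infty}.
\end{multline}
For the remaining value $p'=13$, the method gives an identity with an extra
factor on the right:
\begin{equation}\label{Thirteen}
\sum_{M\ge k\ge0}
\frac{q^{\frac12M(M+1)+\frac12k(k+2)}(-q^{\frac12};q)_k}{(q)_M(q;q^2)_M}
\qbinom{M+k-1}{2k}=(-q;q)_\infty\,\Pi_{13,1}.
\end{equation}

\subsection{The combinations that factorise}

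\begin{Theorem}\label{ThmOdd}
Let $\ep$ be real. Suppose that the denominator of $s/p'$ in lowest terms is
odd and greater than $p$, as happens whenever $p'$ is odd and $s$ is coprime
to $p'$. Then $X_s(\ep)$ factorises if and only if $\ep$ is standard.
\end{Theorem}

\begin{Theorem}\label{ThmFin}
Fix $p$, and let $\ep$ be real and not standard. Then, as $p'$ and $s$ vary,
$X_s(\ep)$ factorises for only finitely many values of $s/p'$.
\end{Theorem}

\begin{Theorem}\label{ThmPrime}
Let $p'$ be prime and $1<p<p'$. A rational linear combination of all the
characters $\hat\chi^{p,p'}_{r,s}$ factorises if and only if it equals
$X_s(\ep)$ for some $s$ and some standard rational $\ep$.
\end{Theorem}

Inspection of \eqref{Six} shows that a standard $\ep$ is nonnegative on
$1,\ldots,p-1$ exactly when $c>0$ and $2p=Pd$. This gives the following.

\begin{Corollary}\label{CorPos}
Let $\ep_1,\ldots,\ep_{p-1}\ge0$. Suppose that $X_s(\ep)$ factorises for
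infinitely many $s/p'$, or for one $s/p'$ as in Theorem \ref{ThmOdd}. Then it
is a constant multiple of $\sum_{r\in S}\hat\chi^{p,p'}_{r,s}$, where $S$ is
one of the sets
\[
\{\tfrac p2\},\quad\{\tfrac p3\},\quad\{\tfrac{2p}3\},\quad
\{\tfrac p3,\tfrac{2p}3\},\quad\{\tfrac p4,\tfrac{3p}4\},\quad
\{\tfrac p{12},\tfrac{5p}{12},\tfrac{7p}{12},\tfrac{11p}{12}\},
\]
and $S$ consists of integers.
\end{Corollary}

The first three sets give single characters, the next two give the sums in
\cite{ffw}, and the last gives \eqref{Four}. In each case, multiplying $p$
and $S$ by $d$ only replaces $(p',s)$ by $(dp',ds)$ in the product.

\section{Proofs of fermionic combinations}\label{FermSec}

We prove a polynomial identity and insert it into the Bailey lattice. This
way of obtaining character identities goes back to Foda and Quano \cite{fq}.
Put $\omega_j=\kr{-24}{2j+1}$. Then
\[
\omega_0=\omega_2=1,\quad\omega_1=0,\quad
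\omega_{-1-j}=-\omega_j,\quad\omega_{5-j}=\omega_j.
\]
Pairing $j$ with $-1-j$ in \eqref{QTP} gives
\begin{equation}\label{PiSum}
\Pi_{p',s}=\frac1{(q)_\infty}\sum_{j\ge0}
\omega_j\,q^{\frac{p'}{12}j(j+1)-sj}(1-q^{s(2j+1)}).
\end{equation}

\subsection{A polynomial identity}

For $0\le j\le L$, let
\[
K_{L,j}=\frac{(1-q^{2j+1})(q)_{2L}}{(q)_{L-j}(q)_{L+j+1}}
=\qbinom{2L}{L-j}-q^{2j+1}\qbinom{2L}{L-j-1}.
\]

\begin{Lemma}\label{Poly}
For $t\in\{5,7\}$ and $L\ge0$,
\begin{equation}\label{PolyEq}
\sum_{k=0}^Lq^{E_t(L,k)}(-q^{\frac12};q)_k\qbinom{L+k-1}{2k}
=\sum_{j=0}^L\omega_j\,q^{\frac t{12}j(j+1)-j}K_{L,j}.
\end{equation}
\end{Lemma}

\begin{proof}
Both sides are $1$ when $L=0$. For $t=5$, we show that the two sides are
governed by the same system of recurrences.

\emph{The bosonic side.} Define
\[
B(N,m,\sigma)=\sum_{j\in\Z}\omega_j\,q^{\frac5{12}j(j+1)-\sigma j}
\qbinom N{m-j}.
\]
The right side of \eqref{PolyEq} is $B(2L,L,1)$. For $N\ge1$, the two
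$q$-Pascal rules give
\begin{align}
B(N,m,\sigma)&=B(N-1,m-1,\sigma)+q^mB(N-1,m,\sigma+1),\label{PA}\\
B(N,m,\sigma)&=B(N-1,m,\sigma)+q^{N-m}B(N-1,m-1,\sigma-1).\label{PB}
\end{align}
The substitutions $j\to-1-j$ and $j\to5-j$ give, respectively,
\begin{equation}\label{Sym}
B(2L+1,L,0)=0,\qquad B(2L,L+3,3)=q^{-\frac52}B(2L,L+2,2).
\end{equation}
Put $\lambda=q^{L+\frac12}$ and
\[
x_L=B(2L+1,L+1,1),\quad y_L=B(2L,L+1,1),\quad z_L=q^{\frac32}B(2L,L+2,2).
\]
Then $(x_0,y_0,z_0)=(1,0,1)$. From \eqref{PA}--\eqref{Sym} we obtain
\begin{align*}
B(2L+2,L+1,1)&=x_L,&
B(2L+1,L+2,2)&=q^{-\frac32}(z_L+\lambda y_L),\\
B(2L+2,L+1,0)&=q^{L+1}x_L,&
B(2L+1,L+3,3)&=q^{-4}(1+\lambda)z_L.
\end{align*}
Now apply \eqref{PB} to $x_{L+1}$, and \eqref{PA} to $y_{L+1}$ and $z_{L+1}$.
The result is
\begin{equation}\label{Sys}
\begin{aligned}
x_{L+1}&=y_{L+1}+q\lambda^2x_L,\\
y_{L+1}&=x_L+\lambda z_L+\lambda^2y_L,\\
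z_{L+1}&=(1+\lambda+\lambda^2)z_L+\lambda y_L.
\end{aligned}
\end{equation}

\emph{The fermionic side.} Define $F^{\mu,\nu}_{-1}=0$ and
\[
F^{\mu,\nu}_L=\sum_{\substack{n,k\ge0\\n+k=L}}q^{n^2+\mu n}
(-q^{\frac12};q)_k\qbinom{n+2k+\nu}n.
\]
For $L\ge0$ we have
\begin{align}
F^{\mu,1}_L&=F^{\mu,0}_L+q^{2L+\mu}F^{\mu,1}_{L-1},\label{F1}\\
F^{\mu,0}_{L+1}&=q^\mu\lambda^2F^{\mu,0}_L+F^{\mu,1}_L
+\lambda F^{\mu-1,1}_L,\label{F2}\\
F^{-1,1}_L&=F^{0,0}_L+F^{1,1}_{L-1}.\label{F3}
\end{align}
For \eqref{F1} and \eqref{F2}, use
$\qbinom Pn=\qbinom{P-1}n+q^{P-n}\qbinom{P-1}{n-1}$ and shift $n$ in the
second term. In \eqref{F2} the first term vanishes at $k=0$. We shift $k$
there, and use $(-q^{\frac12};q)_{k+1}=(1+\lambda q^{-n})(-q^{\frac12};q)_k$
for $n+k=L$. For \eqref{F3}, use
$\qbinom Pn=q^n\qbinom{P-1}n+\qbinom{P-1}{n-1}$.

We claim that
\[
x_L=F^{1,0}_L,\qquad y_L=F^{1,1}_{L-1}+q^{L-\frac12}F^{0,1}_{L-1},\qquad
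z_L=F^{0,0}_L.
\]
These expressions have the right values at $L=0$. They satisfy the first
equation of \eqref{Sys} by \eqref{F2} with $\mu=1$, and the second by
\eqref{F1} with $\mu=0,1$. For the third, \eqref{F2} with $\mu=0$, followed
by \eqref{F1} and \eqref{F3}, gives
\[
F^{0,0}_{L+1}-\lambda^2F^{0,0}_L
=(1+\lambda)F^{0,0}_L+q^{2L}F^{0,1}_{L-1}+\lambda F^{1,1}_{L-1},
\]
as required. Hence $B(2L+2,L+1,1)=F^{1,0}_L$, which is \eqref{PolyEq} for
$t=5$ with $L+1$ in place of $L$.

For $t=7$, replace $q$ by $1/q$ in the $t=5$ identity and multiply by
$q^{L^2-L}$. On the right, use $K_{L,j}(1/q)=q^{L-L^2+j^2-j}K_{L,j}(q)$. On
the left, the exponent becomes
$L^2-L-E_5(L,k)-2k(L-k-1)-\frac12k^2=E_7(L,k)$.
\end{proof}

\subsection{The Bailey lattice}

Suppose that $A_j$ is bounded and
\begin{equation}\label{BP}
\beta_L=\sum_{j=0}^L\frac{A_j\,q^{-j}(1-q^{2j+1})}{(q)_{L-j}(q)_{L+j+1}}
\qquad(L\ge0).
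\end{equation}
This is a Bailey pair relative to $q$. We quote two results, both of which
are also recorded in \cite[\S\S2--3]{kr}. By the Bailey lattice
\cite[Theorem 3.1]{aab}, for $g\ge1$ and $1\le s\le g+1$,
\begin{multline}\label{Lat}
\sum_{N_1\ge\cdots\ge N_g\ge0}
\frac{q^{N_1^2+\cdots+N_g^2+N_s+\cdots+N_g}\,\beta_{N_g}}
{(q)_{N_1-N_2}\cdots(q)_{N_{g-1}-N_g}}\\
=\frac1{(q)_\infty}\sum_{j\ge0}A_j\,q^{gj(j+1)-sj}(1-q^{s(2j+1)}).
\end{multline}
By Bailey's lemma \cite{andrews84}, with $\rho_1=-q$ and $\rho_2\to\infty$,
relation \eqref{BP} also holds for
\begin{equation}\label{Half}
A'_j=q^{\frac12j(j+1)}A_j,\qquad
\beta'_L=\frac1{(-q;q)_L}\sum_{M=0}^L
\frac{q^{\frac12M(M+1)}(-q;q)_M}{(q)_{L-M}}\,\beta_M.
\end{equation}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
Let $Q_L$ be the left side of \eqref{PolyEq}. By Lemma \ref{Poly}, \eqref{BP}
holds with $A_j=\omega_jq^{tj(j+1)/12}$ and $\beta_L=Q_L/(q)_{2L}$. Theorem
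\ref{ThmA} follows from \eqref{Lat} and \eqref{PiSum}.

Since $(q)_{2M}=(q)_M(-q;q)_M(q;q^2)_M$, the pair \eqref{Half} is
\[
A'_j=\omega_jq^{\frac{t+6}{12}j(j+1)},\qquad
\beta'_L=\frac1{(q^2;q^2)_L}\sum_{M=0}^L\qbinom LM
\frac{q^{\frac12M(M+1)}Q_M}{(q;q^2)_M}.
\]
Inserting it into \eqref{Lat} gives Theorem \ref{ThmB}. Letting $L\to\infty$
in \eqref{BP} for this pair, with $t=7$, gives \eqref{Thirteen}.
\end{proof}

\section{Proofs of the classification}\label{ClassSec}

\subsection{Theta functions}

Let $\ep$ be a nonzero odd complex function of period $2p$. For real $a,b$,
define functions of $\tau$ by
\begin{align*}
\theta_\ep(a,b)&=\sum_{n\in\Z}\ep_n\,e(b(n+pa))\,q^{(n+2pa)^2/4p},\\
\theta'_\ep(a,b)&=\sum_{n\in\Z}(n+2pa)\,\ep_n\,e(b(n+pa))\,q^{(n+2pa)^2/4p}.
\end{align*}
By \eqref{Bos}, $X_s(\ep)$ factorises if and only if $\theta_\ep(s/2p',0)$ is
zero-free, that is, has no zeros in the upper half-plane.

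We give $\theta$ weight $\frac12$ and $\theta'$ weight $\frac32$, and write
$h|\gamma$ for the usual action of $\gamma\in\SL(\Z)$. We use the following
classical facts; see \cite[\S\S1,\,5]{ez} and \cite[Proposition 2.1]{shim73}.

\begin{itemize}
\item[(T1)] There are invertible linear maps $\ep\mapsto\ep^\gamma$ of the
odd functions, with matrix entries in $\Q(e(1/8p))$, such that
$\theta_\ep(a,b)|\gamma=\theta_{\ep^\gamma}((a,b)\gamma)$, and likewise for
$\theta'$. Up to sign, they form a right action of $\SL(\Z)$.
\item[(T2)] The group $\Gamma(4p)$ acts by fourth roots of unity. Up to
scalars, the orbit of $\ep$ is closed under $\ep_n\mapsto\ep_{\lambda n}$ for
$\lambda$ coprime to $2p$, and under the Fourier transform
$\hat\ep_k=\sum_{n\bmod2p}\ep_ne(-nk/2p)$.
\item[(T3)] Increasing $a$ by $1$ multiplies $\theta$ and $\theta'$ by
$e(-pb)$. Increasing $b$ by $1$ multiplies them by $e(pa)$.
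\item[(T4)] We have
$\theta_\ep(a,b)=e(pa^2\tau+pab)\,\Phi_\ep(a\tau+b,\tau)$, where
$\Phi_\ep(z,\tau)=\sum_n\ep_ne(nz)q^{n^2/4p}$. For each $\tau$, the function
$\Phi_\ep$ has $2p$ zeros modulo $\Z+\Z\tau$, counted with multiplicity.
\end{itemize}

Let $h\ne0$ be one of the series $\theta_\ep(a,b)$, $\theta'_\ep(a,b)$ with
$a,b$ rational, and let $k$ be its weight. A power of $h$ is a modular form
for some $\Gamma(M)$. Write $\langle\,\cdot\,\rangle$ for the mean over
$\gamma\in\SL(\Z/M)$, and $\ord$ for the leading exponent of $q$. The valence
formula states that
\begin{equation}\label{Val}
\langle\ord(h|\gamma)\rangle\le k/12,\quad
\text{with equality if and only if $h$ is zero-free.}
\end{equation}

We call $\ep$ \emph{rigid} if, for each $(a,b)\in\R^2$, the function
$\theta_\ep(a,b)$ is either zero-free or identically zero. We first identify
the rigid functions, and then show that factorisation forces rigidity.

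\subsection{Rigid functions}

\begin{Lemma}\label{Rigid}
A real $\ep$ is rigid if and only if it is standard.
\end{Lemma}

\begin{proof}
If $\ep$ is standard then, by \eqref{JTP} and \eqref{QTP}, $\Phi_\ep$ is a
monomial times a product of factors $1\pm q^\mu e(\nu z)$ with $\mu,\nu$
rational. So $\ep$ is rigid.

Conversely, let $\ep$ be rigid. By (T4), the zeros of $\Phi_\ep$ are the
points $a\tau+b$ with $(a,b)$ in a closed discrete set $Z\subset\R^2$ that
does not depend on $\tau$. Let $n<n'$ be consecutive points of the support of
$\ep$, and put $A=n'-n$ and $a_0=-(n+n')/4p$. Then
\begin{equation}\label{Newton}
q^{nn'/4p}\,\Phi_\ep(a_0\tau+u,\tau)
=\sum_k\ep_k\,e(ku)\,q^{(k-n)(k-n')/4p}.
\end{equation}
As $\tau\to i\infty$ along the imaginary axis, this tends to
$\ep_ne(nu)+\ep_{n'}e(n'u)$, locally uniformly in $u\in\C$. Let $u_0$ be a
zero of the limit. By Hurwitz's theorem, $u_0$ is a limit of points
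$(a-a_0)\tau+b$ with $(a,b)\in Z$. Since $Z$ is discrete, $u_0$ is real and
$(a_0,u_0)\in Z$.

Thus $\ep_{n'}=\pm\ep_n$, and \eqref{Newton} vanishes identically at $u=u_0$.
Comparing coefficients gives $\ep_ke(ku_0)+\ep_{k'}e(k'u_0)=0$ whenever
$k+k'=n+n'$. The same holds for the zero $u_0+1/A$. So for $k$ in the support
and $k'=n+n'-k$,
\begin{equation}\label{Refl}
A\mid k'-k,\qquad \ep_{k'}=-(-\ep_{n'}/\ep_n)^{(k'-k)/A}\,\ep_k.
\end{equation}

The support is therefore symmetric about the midpoint of each of its gaps.
Hence the gaps alternate between two lengths $A$ and $B$. By \eqref{Refl},
$A\mid2B$ and $B\mid2A$. Let $d<d'$ be the first two positive points of the
support. The gap containing $0$ has length $2d$, so $d'/d\in\{2,3,5\}$.

The reflections in $0$ and $(d+d')/2$ generate a group that is transitive on
the support. So by \eqref{Refl}, $\ep$ is determined by $d$, $\ep_d$, $d'/d$
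and the sign $\ep_{d'}/\ep_d$. The six functions $\omega(r/d)$ from
\eqref{Six} realise the six choices of $d'/d$ and sign, and they satisfy
\eqref{Refl} because they are rigid. Hence $\ep_r=\ep_d\,\omega(r/d)$ for one
of them, and its least period $Pd$ divides $2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFin}]
By Lemma \ref{Rigid}, some $\theta_\ep(a_0,b_0)$ has a zero without vanishing
identically. By Hurwitz's theorem and (T3), $\theta_\ep(a,b)$ has a zero for
all $(a,b)$ in a nonempty open set $U\subset(\R/\Z)^2$.

Let $s/p'=\sigma/D$ in lowest terms, and suppose that
$\theta_\ep(\sigma/2D,0)$ is zero-free. If $\alpha\equiv1$ and
$\beta\equiv0\pmod{4p}$, and $\alpha$ is coprime to $D$, then some
$\gamma\in\Gamma(4p)$ has first row $(\alpha,\beta)$ modulo $2D$. So
$\theta_\ep(\sigma\alpha/2D,\sigma\beta/2D)$ is zero-free. With
$D'=D/\gcd(D,2)$, the points obtained in this way are
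\[
\Bigl(\frac\sigma{2D}+\frac k{D'},\ \frac l{D'}\Bigr)\pmod{\Z^2}.
\]
Here $l$ is arbitrary, and $k$ must avoid one residue class modulo each odd
prime dividing $D$.

By inclusion-exclusion, any $H$ consecutive integers contain at least
$H\varphi(D)/D-2^\nu$ allowed values of $k$. Here $\varphi$ is Euler's
function and $\nu$ is the number of primes dividing $D$. Since
$2^\nu=o(\varphi(D))$, the points above meet $U$ once $D$ is large. So $D$ is
bounded.
\end{proof}

\subsection{The case of odd denominator}

We need an integrality property of modular units, of the kind used in
\cite{kl}. In this subsection, $|\cdot|$ denotes an extension to $\C$ of the
$\ell$-adic absolute value, for a prime $\ell$.

\begin{Lemma}\label{Gauss}
Let $h$ be as in \eqref{Val} and zero-free. Then no coefficient of its
$q$-expansion exceeds the leading one in absolute value.
\end{Lemma}

\begin{proof}
Choose $u$ such that $h^u$ is a modular form for $\Gamma(M)$. For large $v$,
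the function $q^v(q)_\infty^{24v}h^{-u}$ is a cusp form for $\Gamma(M)$. The
space of such forms has a basis with integer coefficients
\cite[Theorem 3.52]{shim71}. So the coefficients of $1/h$, like those of $h$,
are bounded.

Divide $h$ by its leading term, and regard it as a power series in a root of
$q$. For $\rho<1$, the norm $\|\sum f_ix^i\|_\rho=\max_i|f_i|\rho^i$ is
multiplicative. Hence $\|h\|_\rho\|1/h\|_\rho=1$. Both factors are at least
$1$, so $\|h\|_\rho=1$. Now let $\rho\to1$.
\end{proof}

\begin{Lemma}\label{OddLem}
Let $D>p$ be coprime to $2p$, and let $\sigma$ be coprime to $D$. If
$\theta_\ep(\sigma/D,0)$ is zero-free, then $\ep$ is rigid.
\end{Lemma}

\begin{proof}
Let $J(u)$ be the number of points of exact order $u$ in $(\Q/\Z)^2$. We have
$\SL(\Z/4pD)=\SL(\Z/4p)\times\SL(\Z/D)$. Up to scalars, $\delta=\ep^\gamma$
depends only on the first component of $\gamma$. The point
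$(\sigma/D,0)\gamma=(\alpha/D,\beta/D)$ depends, modulo $\Z^2$, only on the
second. It is uniformly distributed over the points of order $D$.

Hence $\theta_\delta(\alpha/D,\beta/D)$ is zero-free for every $\delta$ in
the orbit of $\ep$ and every point of order $D$. Let $m=m(\delta)$ be the
least positive point of the support of $\delta$. Note that $m<p<D$.

\smallskip
\emph{Step 1: $\theta'_\ep(0,0)$ is zero-free, and $\langle4m^2\rangle=2p$.}
Put $h=\theta_\ep(\sigma/D,0)$ and $G=\theta'_\ep(\sigma/D,0)/h$. Then $G$ is
holomorphic of weight $1$. We compute the limit $G_\gamma$ of $G|\gamma$ at
$i\infty$.

If $D\nmid\alpha$, then $4p\alpha/D\notin\Z$, so the exponents
$(n+2p\alpha/D)^2/4p$ are distinct. In this case
$G_\gamma^2=4p\ord(h|\gamma)$.

If $D\mid\alpha$, we may take $\alpha=0$ and pair $n$ with $-n$. The leading
terms of $\theta$ and $\theta'$ are then
\[
2i\delta_m\sin(2\pi m\beta/D)\,q^{m^2/4p}\quad\text{and}\quad
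2m\delta_m\cos(2\pi m\beta/D)\,q^{m^2/4p}.
\]
The sine is nonzero, because $D$ is odd and $m<D$. In this case
\[
G_\gamma^2=4p\ord(h|\gamma)-m^2\csc^2(2\pi m\beta/D).
\]

The mean of $G^2|\gamma$ is a holomorphic modular form of weight $2$ for
$\SL(\Z)$, and therefore vanishes. So $\langle G_\gamma^2\rangle=0$. By
\eqref{Val} we also have $\langle\ord(h|\gamma)\rangle=\frac1{24}$. Hence
\begin{equation}\label{Res}
\frac p6=\Bigl\langle\frac{m^2}{J(D)}
\sum_{\beta\in(\Z/D)^\times}\csc^2(2\pi m\beta/D)\Bigr\rangle.
\end{equation}
M\"obius inversion of $\sum_{k=1}^{u-1}\csc^2(\pi k/u)=(u^2-1)/3$ shows that
the inner sum is $\frac13\varphi(D)J(u)/\varphi(u)$, where
$u=D/\gcd(m,D)>1$. This is at most $\frac13J(D)$, because
$J(u)/\varphi(u)=u\prod_{\ell\mid u}(1+1/\ell)$ and $u\mid D$. So
$\langle m^2/4p\rangle\ge\frac18$.

On the other hand, $\theta'_\delta(0,0)=2\sum_{n>0}n\delta_nq^{n^2/4p}$ has
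order $m^2/4p$. Step 1 now follows from \eqref{Val} with $k=\frac32$.

\smallskip
\emph{Step 2: $m$ divides $2p$ and every point of the support of $\delta$.}
Put $\|\delta\|=\max_n|\delta_n|$, and call $n$ \emph{large} if
$|\delta_n|=\|\delta\|$. By Step 1 and Lemma \ref{Gauss},
$|n\delta_n|\le|m\delta_m|$ for all $n$. Taking $n=m+2p$ gives $|2p|\le|m|$,
and every large $n$ satisfies $|n|\le|m|$. As $\ell$ is arbitrary, $m$
divides $2p$, and $m$ divides any $n$ that is large for all $\ell$. We claim
that, for every $\delta$ in the orbit and every $\ell$,
\begin{equation}\label{Large}
\text{if $\delta_n\ne0$ and $\gcd(n,2p)\ne2p/3$, then $n$ is large.}
\end{equation}

Let $d=\gcd(n,2p)$. Since $\delta_0=\delta_p=0$, we have $d\le p/2<D/2$.
Choose $n'$ with $Dn'\equiv d\pmod{2p}$. Then $n\equiv\lambda n'\pmod{2p}$
for a unit $\lambda$. By (T2) we may replace $\delta_k$ by
$\delta_{\lambda k}$, and so assume that $n=n'$. Now $n+2p\alpha/D=d/D$ for
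an integer $\alpha$ not divisible by $D$. As $0<d/D<\frac12$, the leading
term of $\theta_\delta(\alpha/D,1/D)$ comes from $n$. The coefficients of
this series are the $\delta_k$ times roots of unity. So Lemma \ref{Gauss}
proves \eqref{Large}.

It remains to exclude the case in which $3\mid p$, $c=\delta_{2p/3}\ne0$ and
$m\nmid2p/3$. In that case $m$ is divisible by the exact power $3^i$ of $3$
in $p$. Take $\ell=3$. Then $2p/3$ is not large, so $|c|<\|\delta\|$. All
points of the support other than $\pm2p/3$ modulo $2p$ are multiples of
$3^i$. With $R=2p/3^i$, we therefore have
\[
\hat\delta_k=C_k+c\bigl(e(-k/3)-e(k/3)\bigr),\qquad
C_k=\sum_{j\bmod R}\delta_{3^ij}\,e(-jk/R).
\]
Since $|R|=1$, Fourier inversion gives $\max_k|C_k|=\|\delta\|$. Hence
$\|\hat\delta\|=\|\delta\|$. But $C$ is odd with period $R$, so $C_{R/2}=0$.
As $3\nmid R$, it follows that $0<|\hat\delta_{R/2}|\le|c|<\|\hat\delta\|$.
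This contradicts \eqref{Large} for $\hat\delta$, because
$\gcd(R/2,2p)=p/3^i\ne2p/3$.

\smallskip
\emph{Step 3: counting zeros.}
Let $T$ be the set of $w\in(\frac1{4p}\Z/\Z)^2$ for which $\theta_\ep(w)$
vanishes identically. By Step 2, $e(kn/2m)=\pm1$ on the support of
$\delta=\ep^\gamma$. Since $\delta$ is odd, $\theta_\delta(0,k/2m)=0$. Thus
$T\gamma$ contains the $2m$ points $(0,k/2m)$.

If $w$ has order $u$, then $w\gamma$ has first coordinate $0$ for a
proportion $\varphi(u)/J(u)$ of all $\gamma$. Give such a $w$ the weight
$J(u)/\varphi(u)$. Then $\#T$ is the mean, over $\gamma$, of the total weight
of the points of $T\gamma$ with first coordinate $0$. By Step 1,
\[
\#T\ \ge\ \Bigl\langle\sum_{u\mid2m}J(u)\Bigr\rangle
=\langle4m^2\rangle=2p.
\]
By (T4), the points of $T$ account for all zeros of $\Phi_\ep$, for every
$\tau$. So $\ep$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOdd}]
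Let $s/p'=\sigma/D$ in lowest terms. Since $D>2$, the exponents in
\eqref{Bos} are distinct, so $X_s(\ep)\ne0$. If $\ep$ is standard, it is
rigid, and $X_s(\ep)$ factorises.

Conversely, let $\theta_\ep(\sigma/2D,0)$ be zero-free. If $\sigma$ is even,
Lemma \ref{OddLem} shows that $\ep$ is rigid. If $\sigma$ is odd, put
$\tilde\ep_n=\ep_{n+p}$. Then
$\theta_{\tilde\ep}(a+\frac12,b)=e(-pb/2)\theta_\ep(a,b)$, and $\sigma+D$ is
even. So $\tilde\ep$ is rigid, and hence so is $\ep$. In both cases, Lemma
\ref{Rigid} completes the proof.
\end{proof}

\subsection{The case of prime $p'$}

\begin{proof}[Proof of Theorem \ref{ThmPrime}]
Write $D=p'$ and $\zeta=e(1/D)$. Each character is $\hat\chi^{p,p'}_{r,s}$
for exactly one pair $(r,s)$ with $s$ even. So a combination that factorises
corresponds to a zero-free sum
\[
f=\sum_{\sigma=1}^{(D-1)/2}f_\sigma,\qquad
f_\sigma=\theta_{\ep^{(\sigma)}}(\sigma/D,0),
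\]
in which each $\ep^{(\sigma)}$ is rational, and possibly zero. By Theorem
\ref{ThmOdd}, it suffices to show that only one $f_\sigma$ is nonzero. We
claim that
\begin{equation}\label{NoCancel}
\ord(f|\gamma)=\min_\sigma\ord(f_\sigma|\gamma)
\qquad\text{for all }\gamma\in\SL(\Z).
\end{equation}

Let $\gamma$ have first row $(\alpha,\beta)$, and put
$\delta^{(\sigma)}=(\ep^{(\sigma)})^\gamma$. If $D\nmid\alpha$, then no two
of the series $f_\sigma|\gamma$ have an exponent in common, and
\eqref{NoCancel} is clear.

If $D\mid\alpha$, then (T3) gives
$f_\sigma|\gamma=\zeta^{c\sigma^2}\theta_{\delta^{(\sigma)}}(0,\sigma\beta/D)$,
where $c=-p\alpha\beta/D$. Let $m<p$ be the least positive integer in the
support of some $\delta^{(\sigma)}$. Every $f_\sigma|\gamma$ has order at
least $m^2/4p$. Extend $u(\sigma)=\delta^{(\sigma)}_m$ to an odd function on
$\Z/D$. It is not identically zero, and the coefficient of $q^{m^2/4p}$ in
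$f|\gamma$ is
\[
\sum_{\sigma\bmod D}u(\sigma)\,\zeta^{c\sigma^2+m\beta\sigma},
\qquad\text{where }D\nmid m\beta.
\]

Suppose that this coefficient vanishes. The values of $u$ lie in
$\Q(e(1/8p))$, over which $\zeta$ has degree $D-1$. So the sums of $u$ over
the $D$ fibres of $\sigma\mapsto c\sigma^2+m\beta\sigma$ are all equal. Since
$u$ is odd, they are all $0$. If $D\mid c$, the fibres are single points, so
$u=0$. Otherwise the nonempty fibres are $\{\sigma,-\sigma-v\}$, with
$v=m\beta/c\ne0$ in $\Z/D$. Then $u(\sigma)=-u(-\sigma-v)=u(\sigma+v)$, so
$u$ is constant and again $u=0$. This contradiction proves \eqref{NoCancel}.

Each quotient $f_\sigma/f$ is thus holomorphic, invariant under
$\Gamma(4pD^2)$, and bounded at every cusp. So it is constant. Distinct
$f_\sigma$ have no exponent in common, so only one of them is nonzero.
\end{proof}

\section{Discussion}

By Corollary \ref{CorPos}, the families of sums of characters that factorise
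are, up to rescaling, those with $p=2,3,4$ and $12$. Theorems \ref{ThmA} and
\ref{ThmB} supply Andrews-Gordon type identities for the last of these.

The classification becomes false if its hypotheses are simply omitted.
\begin{itemize}
\item The denominator in Theorem \ref{ThmOdd} cannot be allowed to be even.
The difference $\hat\chi^{5,6}_{1,1}-\hat\chi^{5,6}_{4,1}$ is a quintuple
product \cite{bytfri}, although no function is standard when $p=5$.
\item Some lower bound on the denominator is needed, because
$\hat\chi^{p,3s}_{r,s}$ factorises for every $r$ \cite{christe}.
\item The coefficients in Theorem \ref{ThmPrime} cannot be allowed to be
real. The transformation $\tau\mapsto-1/\tau$, applied to either character of
$M(2,5)_2$, yields a zero-free real combination of both.
\end{itemize}

Two matters are left open. We have not determined the sporadic combinations
when the denominator of $s/p'$ is even or at most $p$. There, Theorem
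\ref{ThmFin} shows only that each nonstandard $\ep$ contributes finitely many
ratios $s/p'$. Also, our fermionic sums cover the range $1\le s\le g+1$,
which is the main range treated in \cite{ffw}, whereas \eqref{Four} holds for
all $s$.

\end{document}
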